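\documentclass[reqno,oneside]{amsart}
\usepackage{amssymb}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hh}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\Ca}{\mathcal C}
\newcommand{\V}{\mathcal V}
\newcommand{\Sy}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Wiener--Hopf operators]{Triangular factorization of Wiener--Hopf operators with operator-valued and unbounded symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a positive bounded invertible Wiener--Hopf operator whose symbol acts on any separable Hilbert space has a triangular factorization. The weaker bounds $\log^{-a}(3+|x|)\lesssim w(x)\lesssim\log^{b}(3+|x|)$ on the symbol guarantee a factorization exactly when $a+b\le3$ in the scalar case, and exactly when $a+b\le 2$ in the matrix and operator cases. We also factorize convolution operators on $\R^d$ along chains of expanding domains.
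\end{abstract}

\maketitle

\section{Introduction}
Consider a chain of subspaces of a Hilbert space, that is, a family linearly ordered by inclusion. A triangular factorization of a positive operator $T$ along this chain is a representation
$$T=A^*A,$$
where $A$ is bounded, invertible, and maps each subspace of the chain onto itself. The theory of I.~C.~Gohberg and M.~G.~Krein \cite{GK} provides such a representation for invertible $T$ when $T-I$ is compact enough, for instance Hilbert--Schmidt. Invertibility alone does not suffice: by a theorem of D.~R.~Larson \cite{Lar}, some positive invertible operators on $L^2(\R_+)$ cannot be factorized along the chain $L^2[0,r]$, $r>0$.

\medskip

Let $E\neq\{0\}$ be a separable complex Hilbert space, and let $w$ be a weakly measurable function on $\R$ whose values are bounded operators on $E$. The Wiener--Hopf operator with symbol $w$ is given by the form
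$$
(W_wf,g)=\int_\R\bigl(w(x)\hat f(x),\hat g(x)\bigr)_E\,dx,\qquad \hat f(x)=\frac1{\sqrt{2\pi}}\int_\R f(t)e^{-ixt}\,dt,
$$
on $C_c^\infty((0,\infty),E)$. The factorization problem for these operators goes back to L.~Sakhnovich \cite{Sakh}. For $E=\C$ it was solved by R.~V.~Bessonov \cite{B19}, who factorized every scalar $W_w$ that is positive, bounded and invertible. We extend his theorem in three directions. First, it holds for every $E$.

\begin{Thm}\label{t1}
Let $W_w$ be a positive bounded invertible Wiener--Hopf operator on $L^2(\R_+,E)$, $1\le\dim E\le\infty$. Then $W_w=A^*A$ for a bounded invertible operator $A$ that maps $L^2([0,r],E)$ onto itself for all $r>0$.
\end{Thm}

Second, the operator need not be bounded or invertible. We say that a symbol $w\ge0$ is \emph{factorable} if there is a linear map $A:C_c^\infty((0,\infty),E)\to L^2(\R_+,E)$ such that $(W_wf,f)=\|Af\|_{L^2}^2$ and $AC_c^\infty((0,r),E)$ is a dense subspace of $L^2([0,r],E)$ for every $r>0$. For bounded invertible $W_w$ this is the previous notion. Put $\ell(x)=\log(3+|x|)$. For $a,b\ge0$, let $\Sy_{a,b}(E)$ be the class of symbols satisfying
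$$
c_1\ell(x)^{-a}I\le w(x)\le c_2\ell(x)^bI
$$
almost everywhere, with some constants $c_1,c_2>0$. Our main result gives the exact range of admissible exponents for every $E$.

\begin{Thm}\label{t2}
All symbols in $\Sy_{a,b}(E)$ are factorable if and only if
$$
a+b\le\begin{cases}3,&\dim E=1,\\ 2,&2\le\dim E\le\infty.\end{cases}
$$
\end{Thm}

Third, intervals can be replaced by the sets $\Omega_r=\{x\in\R^d:\rho(x)\le r\}$, where $\rho$ is locally Lipschitz and tends to $+\infty$ at infinity. Call $r\in\R$ \emph{regular} if there is $c>0$ such that the oscillation of $\rho$ on the ball $B(x,t)$ is at least $ct$ whenever $|\rho(x)-r|<c$ and $0<t<c$.

\begin{Thm}\label{t3}
Let $d\ge2$, and suppose that all but countably many $r$ are regular. Let $W$ be a positive bounded invertible operator on $L^2(\R^d,E)$ commuting with translations. Then $W=A^*A$ for a bounded invertible operator $A$ that maps $L^2(\Omega_r,E)$ onto itself for all $r$.
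\end{Thm}

The assumption holds when $\rho$ is convex, or real analytic, or is the distance to a compact set. In particular, concentric balls and cubes are covered.

\medskip

The closest earlier works are \cite{B19} and its predecessor \cite{B17}, which deals with real convolution kernels. Both rest on the inverse spectral theory of $2\times2$ canonical systems and concern scalar symbols. The key estimate of \cite{B19} needs only a uniform bound for the entropy $\K(y)$ defined in \eqref{entropy} below. This entropy is the subject of the Szeg\H{o} theorems of Bessonov and S.~Denisov \cite{BD1}, \cite{BD2}. For $w\in\Sy_{a,b}(\C)$ it may be unbounded as soon as $a+b>0$. Our proof shows that for $a+b\le3$ the measure $w\,dx$ is nevertheless the spectral measure of a Hamiltonian with unit determinant, which extends Theorem~3 of \cite{B19}. For $a+b>3$ the obstruction is an indivisible interval. Such intervals were studied in terms of the spectral measure by Yu.~Belov and A.~Borichev \cite{BB}.

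\medskip

The reduction of factorization to the spectral type and multiplicity of a chain is classical, see \cite{Roz}, \cite{Lar}. We find these invariants directly, using the fact that translations move the chain with finite speed. This proves Theorems \ref{t1}, \ref{t3} and the case $a+b\le2$ of Theorem \ref{t2} without canonical systems, and independently of \cite{B19}. The entropy function of \cite{BD1}, \cite{B18} is needed only for scalar symbols with $2<a+b\le3$. The idea of applying it on all scales is taken from \cite{B19}.

\section{Proofs}
We write $\br x=1+|x|$ and use $\lesssim$, $\asymp$ for estimates up to constant factors. The \emph{spectrum} of a tempered function is the support of its Fourier transform. The Hardy spaces $H^p$ are those of the upper half-plane. We begin with a local version of the familiar commutator bound for operators of finite propagation.

\begin{Lem}\label{comm}
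Let $U_\tau=e^{\tau\partial}$ be a strongly continuous unitary group on a Hilbert space with inner product $[\cdot,\cdot]$. Let $X$ be a self-adjoint operator with spectral measure $P$ such that the spaces $L_r=\Ran P(-\infty,r]$ satisfy $U_\tau L_r\subset L_{r+|\tau|}$. Let $\phi$ be a bounded Lipschitz function with $\phi'=0$ almost everywhere outside an open set $G$ whose boundary is bounded. Then $\phi(X)$ preserves the domain of $\partial$, and
$$
\bigl|[\partial\phi(X)f-\phi(X)\partial f,\,g]\bigr|\le4\|\phi'\|_\infty\|P(G)f\|\,\|P(G)g\|
$$
for every $f$ in this domain and every $g$.
\end{Lem}
\begin{proof}
Assume first that the support of $\phi'$ is at a positive distance from $\R\setminus G$. For $\tau>0$ put $I_k=(k\tau,(k+1)\tau]$ and $P_k=P(I_k)$. The hypothesis, applied to $U_\tau$ and $U_\tau^*$, gives $P_kU_\tau P_l=0$ for $|k-l|\ge2$. Let $\phi_\tau=\phi(k\tau)$ on $I_k$. Then $\|\phi-\phi_\tau\|_\infty\le\tau\|\phi'\|_\infty$, and the operator
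$$
U_\tau\phi_\tau(X)-\phi_\tau(X)U_\tau=\sum_{|k-l|=1}(\phi(l\tau)-\phi(k\tau))P_kU_\tau P_l
$$
has norm at most $2\tau\|\phi'\|_\infty$. So $C_\tau=U_\tau\phi(X)-\phi(X)U_\tau$ has norm at most $4\tau\|\phi'\|_\infty$. The block $P_kC_\tau P_l$ vanishes unless $|k-l|\le1$ and $\phi$ is nonconstant on $I_k\cup I_l$. Hence $C_\tau=P(G)C_\tau P(G)$ for small $\tau$. Dividing the identity $(U_\tau-I)\phi(X)f=\phi(X)(U_\tau-I)f+C_\tau f$ by $\tau$ and taking a weak limit, we get the claim.

In general, let $\phi_n(0)=\phi(0)$, let $\phi_n'=\phi'$ where the distance to $\R\setminus G$ exceeds $1/n$, and let $\phi_n'=0$ elsewhere. Then $\phi_n\to\phi$ uniformly, and the claim passes to the limit because $\partial$ is closed.
\end{proof}

Fix $w\in\Sy_{a,b}(E)$. Let $H_w$ be the Hilbert space of $E$-valued tempered distributions $f$ on $\R$ such that $\hat f\in L^2_{\rm loc}$ and
$$
\|f\|^2=[f,f]=\int_\R(w\hat f,\hat f)_E\,dx<\infty.
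$$
In terms of Sobolev norms, $\|f\|_{(-s)}\lesssim\|f\|\lesssim\|f\|_{(s)}$ for every $s>0$. The translations $U_\tau f=f(\cdot+\tau)$ are unitary on $H_w$. Their generator has the domain $D=\{f\in H_w:f'\in H_w\}$, which we equip with the graph norm. Multiplication by a test function is bounded from $D$ to $H_w$.

Let $L[s,t]$ be the subspace of elements supported in $[s,t]$, and let $L_r=L[-r,r]$. The chain $L_r$ is right-continuous, its union is dense, and $L_0=\{0\}$. It thus defines a spectral measure $P$ on $(0,\infty)$ and an operator $X$ to which Lemma \ref{comm} applies. By mollification, the closure of $C_c^\infty((s,t),E)$ contains $L[s',t']$ whenever $s<s'<t'<t$. So this closure equals $L[s,t]$ if $P$ has no atoms.

\medskip

The next lemma is the main step of the paper.

\begin{Lem}\label{flux}
If $a+b\le2$, then $P$ is absolutely continuous.
\end{Lem}
\begin{proof}
Take $f\in D\cap\Ran P[r_0,r_1]$, where $0<r_0<r_1$. Such vectors are dense in $H_w$ by Lemma \ref{comm}. For $N\in\R$ put $f_N=e^{iNX}f$. We will prove that
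\begin{equation}\label{speed}
\limsup_{N\to+\infty}\|f_N'\|/N\ge\|f\|.
\end{equation}
This suffices. Indeed, if $S$ is a compact set of measure zero, then Lemma \ref{comm} with $G=\R\setminus S$ gives $\|f_N'\|\le\|f'\|+4|N|\|P(G)f\|$. Hence $\|f\|\le4\|P(G)f\|$ on a dense set, and $P(S)=0$.

Put $\delta=r_0/4$. Choose $\chi^+\in C_c^\infty(-\delta,\infty)$ and $\chi^-\in C_c^\infty(-\infty,\delta)$ with $\chi^++\chi^-=1$ near $[-r_1,r_1]$. Set
$$
k^\pm(N,\tau)=[U_\tau\chi^\pm f_N,f_N],\qquad k(N,\tau)=k^++k^-=[U_\tau f_N,f_N].
$$
We claim that
\begin{equation}\label{spec}
\begin{aligned}
&k^\pm(\cdot,\tau)\text{ has spectrum in }[\pm\tau,\infty)\text{ for }|\tau|\le\delta,\\
&k(\cdot,\tau)\text{ has spectrum in }[-|\tau|,|\tau|]\text{ for all }\tau.
\end{aligned}
\end{equation}
Comparing supports, we see that $U_\tau\chi^\pm$ maps $D\cap L_r$ into $L_{r\mp\tau}$ for $r\ge3\delta$, $|\tau|\le\delta$. Use a smooth partition of unity to write $f$ as a finite sum of vectors $g_j\in D\cap\Ran P(I_j)$, where $I_j\subset[3\delta,\infty)$ are closed intervals of a small length $\eta$. By Lemma \ref{comm}, the $D$-valued function $N\mapsto e^{iNX}g_j$ is continuous and grows at most linearly. Its spectrum is in $I_j$. So $[U_\tau\chi^\pm e^{iNX}g_j,e^{iNX}g_l]$ has spectrum in $I_j-I_l$. This term vanishes if $\min I_l>\max I_j\mp\tau$, and otherwise $I_j-I_l\subset[\pm\tau-2\eta,\infty)$. Letting $\eta\to0$ gives the first claim. The same argument places the spectrum of $k(\cdot,\tau)$ in $[-|\tau|,\infty)$, and the relation $\overline{k(N,\tau)}=k(N,-\tau)$ gives the second claim.

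Choose $\theta\in C_c^\infty(-\delta,\delta)$ such that $\Theta(x)=\int\theta(\tau)e^{-ix\tau}d\tau$ is even, nonnegative, and has integral $1$. Put $p_N=(w\hat f_N,\hat f_N)_E$, $p^\pm_N=(w\widehat{\chi^\pm f_N},\hat f_N)_E$, and
\begin{align*}
q^\pm(N,x)&=\int\theta(\tau)e^{-ix\tau}k^\pm(N,\tau)\,d\tau=(\Theta*p_N^\pm)(x),\\
Q(N,x)&=\frac12\int e^{-|\tau|-ix\tau}k(N,\tau)\,d\tau=\int\frac{p_N(s)\,ds}{1+(x-s)^2}.
\end{align*}
Then $q=q^++q^-=\Theta*p_N\ge0$ and $\int Q(N,x)\,dx=\pi\|f\|^2$. The bounds on $w$ give
$$
|p_N^\pm(x)|\lesssim\ell(x)^{b/2}p_N(x)^{1/2}\int|\widehat{\chi^\pm}(x-s)|\,\ell(s)^{a/2}p_N(s)^{1/2}\,ds.
$$
Now use $2\sqrt{p_N(x)p_N(s)}\le p_N(x)+p_N(s)$, the inequality $\ell(s)\lesssim\ell(x)\ell(x-s)$, and the rapid decay of $\widehat{\chi^\pm}$ and $\Theta$. Since $a+b\le2$, we obtain
\begin{equation}\label{major}
|q^\pm(N,x)|\lesssim\ell(x)Q(N,x).
\end{equation}

Next we estimate $Q$ in the region $|x|>|N|$. Let $\varphi\ge0$ be a Schwartz function with spectrum in $[-1,1]$ and $\varphi(0)=1$. For $|\sigma|<1$ and $R>0$, the integral $\int\varphi(x/R)e^{-ix\tau}k(\sigma x,\tau)\,dx$ is $O(R)$. By \eqref{spec}, it vanishes if $(1-|\sigma|)|\tau|>1/R$. Integrating in $\tau$ against $e^{-|\tau|}$ and letting $R\to\infty$, we get $\int Q(\sigma x,x)\,dx\lesssim(1-|\sigma|)^{-1}$. Therefore
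\begin{equation}\label{outside}
\iint_{|x|>|N|}\frac{x^2-N^2}{|x|^3}\,Q\,dN\,dx=\int_{-1}^1(1-\sigma^2)\int_\R Q(\sigma x,x)\,dx\,d\sigma<\infty.
\end{equation}

Introduce the coordinates $\alpha=N+x$, $\beta=N-x$. By \eqref{spec}, $q^+$ has spectrum in $[0,\infty)$ as a function of $\alpha$ for each fixed $\beta$. In view of \eqref{major}, this means that $q^+/(\alpha+i)\in H^2$. The same holds for $q^-$ with $\alpha$ and $\beta$ interchanged. For $0<\eps<1$ put
$$
\psi_\eps=\frac{\alpha\beta}{(1+\sqrt\alpha+\sqrt\beta)^{6+2\eps}},
$$
where the square roots map the closed upper half-plane into the first quadrant. This function is positive for $|x|<N$, and $|\psi_\eps|\asymp|N^2-x^2|(1+|N|+|x|)^{-3-\eps}$ uniformly in $\eps$. For fixed $\beta$ we have $(\alpha+i)\psi_\eps\in H^2$. So $\psi_\eps q^+\in H^1$ and $\int\psi_\eps q^+d\alpha=0$. Likewise, $\int\psi_\eps q^-d\beta=0$. Both products are integrable on $\R^2$ by \eqref{major}. Integrate the first identity over $\beta>0$, the second over $\alpha>0$, and add. We get
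$$
\iint_{|x|<N}\psi_\eps q=-\iint_{\alpha<0<\beta}\psi_\eps q^+-\iint_{\beta<0<\alpha}\psi_\eps q^-
\lesssim\iint_{|x|>|N|}\frac{\ell(x)}{\br x^{\eps}}\,\frac{x^2-N^2}{|x|^3}\,Q .
$$
The functions $\eps\ell(x)\br x^{-\eps}$ are uniformly bounded and tend to zero pointwise as $\eps\to0$. By \eqref{outside}, the right-hand side is $o(1/\eps)$. On the other hand,
$$
\int_{|x|<N}\Bigl(1-\frac{x^2}{N^2}\Bigr)q\,dx\ge\int_\R\Bigl(1-\frac{x^2}{N^2}\Bigr)q\,dx=\|f\|^2-\frac{\|f_N'\|^2+O(1)}{N^2}.
$$
If \eqref{speed} failed, this would exceed a positive constant for all large $N$. Then we would have $\iint_{|x|<N}\psi_\eps q\gtrsim1/\eps$, a contradiction.
\end{proof}

We now compute the multiplicity of the chain and relate $P$ to factorization.

\begin{Lem}\label{mult}
Let $a,b\ge0$ be arbitrary. If $P$ is absolutely continuous, then $w$ is factorable. If there are $r>0$ and a nonzero $f\in L_r$ such that the spectrum of $w\hat f$ does not meet $(-r,r)$, then $w$ is not factorable.
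\end{Lem}
\begin{proof}
Let $M_s$ be the closure of $C_c^\infty((0,s),E)$ in $H_w$. Factorability means that the chains $M_s$ and $L^2([0,s],E)$ are unitarily equivalent. For $f$ as in the second assertion, $U_{-r}f$ is orthogonal to $M_{2r}$. Being the limit of $U_{-r-\eps}f$, it lies in $M_s$ for all $s>2r$. So the chain $M_s$ is discontinuous, and $w$ is not factorable.

Suppose that $P$ is absolutely continuous, so that $M_r=L[0,r]$. We need to show that the spectral measure of this chain is absolutely continuous and has multiplicity $\dim E$ at almost every $r>0$. Let $\V$ be the linear span of the functions $e^{kt}v$, where $k\in\Z$ and $v$ runs through an orthonormal basis of $E$. For $F\in\V$, let $u_{s,t}F\in L[s,t]$ represent the distributional pairing $g\mapsto(g,F)$ on $L[s,t]$. These vectors are dense in $L[s,t]$ by the Weierstrass theorem. Passing to a smaller interval replaces $u_{s,t}F$ by its orthogonal projection. Put $B_{s,t}(F,G)=[u_{s,t}F,u_{s,t}G]$. Translation invariance gives
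\begin{equation}\label{shift}
B_{s+\tau,t+\tau}(F,G)=e^{(j+k)\tau}B_{s,t}(F,G)\quad\text{for }F=e^{j\,\cdot}v,\ G=e^{k\,\cdot}\tilde v.
\end{equation}
Since $B_{-r,r}(F,G)$ is locally absolutely continuous in $r$, so is $B_{0,r}(F,G)$. Hence the chain $M_r$ is absolutely continuous. Moreover, \eqref{shift} shows that for almost every $r$ the nonnegative forms
$$
h_r^+=\partial_tB_{s,t}\big|_{(s,t)=(0,r)},\qquad h_r^-=-\partial_sB_{s,t}\big|_{(s,t)=(0,r)}
$$
exist on all of $\V$. In the direct integral model of the chain $M_r$, the form $h_r^+$ is the inner product of the values at $r$ of a dense family of vectors. So the multiplicity equals the rank of $h_r^+$ almost everywhere. Writing $h(F)$ for $h(F,F)$, we get from \eqref{shift} the Christoffel--Darboux type identity
\begin{equation}\label{CD}
h_r^+(e^{kt}v)-h_r^-(e^{kt}v)=2kB_{0,r}(e^{kt}v)
\end{equation}
for all $v$ in the span of the basis. Taking $k=1$, we see that the rank is at least $\dim E$. It remains to prove the opposite inequality when $n=\dim E<\infty$.

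We first show that $h_r^++h_r^-$ has rank at most $2n$. Let $F\in\V$ and $g=u_{0,r}F'$. Impose the $n$ linear conditions $\hat g(0)=0$. Then $g=u'$ for some $u\in D\cap L[0,r]$. If $W$ denotes the Fourier multiplier with symbol $w$, we have $(Wu)'=F'$ on $(0,r)$. So $Wu-F$ is constant there, and $n$ more conditions make this constant zero. Then $u=u_{0,r}F$. Take $\chi\in C_c^\infty(0,\infty)$ equal to $1$ near $r$. For small $\delta>0$ the vector $u+\chi(U_\delta u-u)$ lies in $L[0,r-\delta]$, whence
$$
B_{0,r}(F)-B_{0,r-\delta}(F)\le\|\chi(U_\delta u-u)\|^2\lesssim\|U_\delta u-u\|^2_{(1/8)}\lesssim\delta^{3/2}\|u\|_{(7/8)}^2 .
$$
Thus $h_r^+(F)=0$. In the same way, $h_r^-(F)=0$.

Now let $F=e^{-kt}v$ with $k\ge1$. Since $F=e^{-k|t|}v$ on $\R_+$, for all $r$ we have
$$
B_{0,r}(F)\lesssim|v|^2\int_\R\frac{k^2\ell(x)^a}{(k^2+x^2)^2}\,dx\lesssim\frac{\ell(k)^a}{k}|v|^2 .
$$
So $\int_0^\infty h_r^+(F)\,dr$ obeys the same bound. Summing over $k=2^j$ and over the basis, we find that for almost every $r$ we have $h_r^+(F)=o(\ell(k)^{-b})|v|^2$ along this sequence, uniformly in $v$. Pairing $F$ with $\varphi(kt)v$, where $0\le\varphi\in C_c^\infty(0,1)$, gives $kB_{0,r}(F)\gtrsim\ell(k)^{-b}|v|^2$ for $k>1/r$. By \eqref{CD}, $h_r^-(F)\gtrsim\ell(k)^{-b}|v|^2$. Hence there are $n$-dimensional subspaces on which $h_r^-$ is positive definite and $h_r^+/h_r^-$ is arbitrarily small. By the min-max principle, at least $n$ of the at most $2n$ eigenvalues of $h_r^+$ relative to $h_r^++h_r^-$ vanish. So the rank of $h_r^+$ is at most $n$.
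\end{proof}

The next two lemmas concern scalar symbols. The gain in the exponent comes from the real zeros of a scalar entire function. We write $\Ca h(z)=\int\frac{h(s)}{z-s}\,ds$, taking the principal value for real $z$.

\begin{Lem}\label{atoms}
If $E=\C$ and $a+b\le3$, then $P$ has no atoms.
\end{Lem}
\begin{proof}
Suppose that $P(\{r\})\ne0$. Then there is a nonzero entire function $F\in L^2(w)$ of exponential type $r>0$, polynomially bounded on $\R$, that is orthogonal in $L^2(w)$ to the Fourier transforms of $C_c^\infty(-r,r)$. Passing to the real or imaginary part, we may assume that $F$ is real on $\R$ and $\int F^2w=1$. Put $g=Fw$.

For $z\in\C$, the function $(F(s)-F(z))/(s-z)$ has type at most $r$ and lies in $L^2(\br s^{1/2}ds)$. By dilation and mollification, it can be approximated in this space by Fourier transforms of $C_c^\infty(-r,r)$. So its integral against $g$ is zero, and we get the Bedrosian-type identity
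\begin{equation}\label{bedr}
F\cdot\Ca g=\Ca(F^2w)
\end{equation}
on $\C\setminus\R$ and almost everywhere on $\R$. The right-hand side does not vanish off $\R$, so all zeros of $F$ are real. By the Cartwright--Levinson theorem \cite{Lev}, the number of zeros in $[0,R]$ is asymptotic to $rR/\pi$.

For large $R$ put
$$
m_R=\int_{R/2}^{4R}F^2w,\qquad \gamma^2=\frac1R\int_R^{2R}F^2\lesssim\frac{m_R\,\ell(R)^a}{R}.
$$
Note that $m_R\to0$. The intervals between consecutive zeros that lie in $[R,2R]$ have total length at least $R/2$. Those on which the mean of $F^2$ is at most $4\gamma^2$ therefore have total length at least $R/4$. Let $I=(z_0,z_1)$ be one of them. Its middle third contains a point $x_0$ with $F(x_0)^2\le12\gamma^2$. The function $|F(x)|/((x-z_0)(z_1-x))$ is at most $16\gamma/|I|^2$ at $x_0$. By the Hadamard factorization it is log-concave on $I$, so it obeys this bound on one whole side of $x_0$. Consequently,
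\begin{equation}\label{small}
\bigl|\{x\in[R,2R]:|F(x)|\le16\gamma\theta\}\bigr|\ge\theta R/4,\qquad0<\theta\le1/3.
\end{equation}

For $x\in[R,2R]$, the part of $F^2w$ outside $[R/2,4R]$ contributes $(1+o(1))/x$ to $\Ca(F^2w)(x)$. Apply the weak type inequality for the Hilbert transform to the remaining part. It shows that $|\Ca(F^2w)|\ge1/(4R)$ on $[R,2R]$ outside a set of measure at most $C_0m_RR$, with an absolute constant $C_0$. By \eqref{bedr} and \eqref{small} with $\theta=8C_0m_R$, we have $|\Ca g|\gtrsim(R\gamma m_R)^{-1}$ on a set of measure at least $C_0m_RR$. Hence
\begin{equation}\label{lower}
\int_R^{2R}|\Ca g|^2\gtrsim\frac1{R\gamma^2m_R}\gtrsim\frac1{m_R^2\,\ell(R)^a}.
\end{equation}

For an upper bound, take $\chi\in C_c^\infty(1/2,4)$ equal to $1$ on $[3/4,3]$. The function $\chi(s/R)g(s)$ has squared $L^2$ norm $O(m_R\ell(R)^b)$, and so does its Hilbert transform. The rest of $\Ca g(x)$ is $\int g\,k$, where $k(s)=(1-\chi(s/R))/(x-s)$ satisfies $|k'(s)|\lesssim(R+|s|)^{-2}$. Let $\varphi$ be a Schwartz function with integral $1$ and spectrum in $(-r,r)$. Since $g$ annihilates the translates of $\varphi$,
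$$
\Bigl|\int g\,k\Bigr|^2=\Bigl|\int g\,(k-k*\varphi)\Bigr|^2\lesssim\int\frac{w(s)\,ds}{(R+|s|)^4}\lesssim\frac{\ell(R)^b}{R^3}.
$$
Thus $\int_R^{2R}|\Ca g|^2\lesssim(m_R+R^{-2})\ell(R)^b$. Together with \eqref{lower}, this yields $m_R^3\gtrsim\ell(R)^{-a-b}\ge\ell(R)^{-3}$ for large $R$. Then $\sum_jm_{2^j}=\infty$, although this sum is at most~$3$.
\end{proof}

To exclude a singular continuous part, we use some known facts about canonical systems. They can be found in Sections 2.1--2.3 of \cite{B18}, see also \cite{Rom}. Let $w\in\Sy_{a,b}(\C)$ and $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. By de Branges' theorem, the function
$$
m(z)=\frac1\pi\int_\R\Bigl(\frac1{x-z}-\frac x{1+x^2}\Bigr)w(x)\,dx
$$
is the Weyl function of a system $JY'=z\Hh Y$ on $\R_+$, where $\Hh\ge0$ is real and $\trace\Hh=1$. Put $\xi(t)=\int_0^t\sqrt{\det\Hh}$. The de Branges spaces $\mathcal B_t\subset L^2(w)$ are indexed by the points $t$ not interior to an indivisible interval, and they increase strictly. They are the images, under one isometry, of the spaces of functions in $L^2(\Hh)$ that are supported on $[0,t]$ and constant on indivisible intervals. The function $\xi$ is unbounded, and the closure in $L^2(w)$ of the Fourier transforms of $C_c^\infty(-r,r)$ is $\mathcal B_t$ with $t=\min\xi^{-1}(r)$.

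For $y>0$, let $Y$ solve the system with $z=iy$ and $Y(0)=(-m(iy),1)^T$. Then $-Y_1(t)/Y_2(t)$ is the value at $iy$ of the Weyl function of $\Hh(t+\cdot)$. Put $n=-\Im(Y_1\overline{Y_2})>0$ and $\kappa=-n'/n$. The formula for the derivative of the entropy function in Section 2.2 of \cite{B18}, applied to $\Hh(t/y)$, says that $\kappa\ge2y\xi'$ and
\begin{equation}\label{entropy}
\int_0^\infty(\kappa-2y\xi')\,dt=\K(y):=\log\int_\R\frac{y\,w(x)\,dx}{\pi(x^2+y^2)}-\int_\R\frac{y\log w(x)\,dx}{\pi(x^2+y^2)}.
\end{equation}

\begin{Lem}\label{sc}
Let $E=\C$, and let $a,b\ge0$ be arbitrary. If $P$ has no atoms, then $\det\Hh>0$ almost everywhere and $P$ is absolutely continuous.
\end{Lem}
\begin{proof}
If $\xi=r$ on a maximal interval $[t_0,t_1]$, then $\mathcal B_{t_1}\subset\bigcap_{s>r}\widehat{L_s}=\widehat{L_r}=\mathcal B_{t_0}$, so $t_0=t_1$. Thus $\xi$ is a homeomorphism of $\R_+$, and $\widehat{L_r}=\mathcal B_{\xi^{-1}(r)}$. It suffices to show that $Z=\{t:\det\Hh(t)=0\}$ has measure zero. Then $\xi^{-1}$, and hence $P$, is absolutely continuous.

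Let $T_1,T_2$ be measurable subsets of a bounded interval $T$, one lying to the left of the other. We claim that
\begin{equation}\label{local}
|T_1|\exp\int_T\kappa\ \ge\ 2y^2\Bigl(\int_{T_1}\xi'\Bigr)^2|T_2|.
\end{equation}
Put $\Gamma=\Re(YY^*)\ge0$, with the real part taken entrywise, so that $YY^*=\Gamma+inJ$. Differentiation gives $n'=-y\trace(\Hh\Gamma)$ and $\Gamma'=-2yn\,J^*\Hh J$. Integrate the second equation over the right set and then the first one over the left set. Since $n$ and $\Gamma$ decrease, we get
$$
n(\inf T)\ge2y^2n(\sup T)\trace(\Hh_1J^*\Hh_2J),\qquad\Hh_j=\int_{T_j}\Hh.
$$
The trace is symmetric in $\Hh_1$, $\Hh_2$. It is at least $|T_2|$ times the least eigenvalue of $\Hh_1$, and this eigenvalue is at least $\det\Hh_1/|T_1|$. Minkowski's determinant inequality $\sqrt{\det\Hh_1}\ge\int_{T_1}\xi'$ now gives \eqref{local}.

Suppose that $|Z|>0$. By the theorems of Lebesgue and Egorov, there is a compact set $Z_0\subset Z\setminus\{0\}$ of positive measure such that $|T\setminus Z|\le e^{-5}|T|$ for all short enough intervals $T$ meeting $Z_0$. The compact set $S=\xi(Z_0)$ has measure zero. Let $\delta>0$ be small and $y=1/\delta$.

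Let $I$ be a closed interval of length $2\delta$ meeting $S$, and let $T=\xi^{-1}(I)$. Of the preimages of the two halves of $I$, let $T_2$ be the longer one, and let $T_1$ be the other one with $Z$ removed. Then \eqref{local} gives $\int_T\kappa\ge5$, that is, $\int_T(\kappa-2y\xi')\ge1$. By \eqref{entropy}, at most $\K(y)$ intervals of the grid $2\delta\Z$ meet $S$. So the open $2\delta$-neighbourhood $G$ of $S$ has measure at most $6\delta\K(y)$, and
$$
\int_{\xi^{-1}(G)}\kappa\le\K(y)+2y|G|\le13\K(y)\le13(a+b)\log\log y+O(1).
$$
In the last step we used $\ell(x)\lesssim\ell(y)\ell(x/y)$.

Since $Z_0$ is nowhere dense, it splits into $M>13(a+b)$ disjoint compact sets $Z_j$ of positive measure, independent of $\delta$. For small $\delta$, the $2\delta$-neighbourhoods $G_j$ of the sets $\xi(Z_j)$ are disjoint. Hence $\exp\int_{\xi^{-1}(G_j)}\kappa\lesssim\log y$ for some $j$. For each component $(s,s')$ of this $G_j$, apply \eqref{local} with $T=\xi^{-1}(s,s')$, $T_1=\xi^{-1}(s,s+\delta)$ and $T_2=Z_j\cap T$. Summing over the components, we obtain
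$$
\bigl|\{t:\delta<\dist(\xi(t),S)<2\delta\}\bigr|\gtrsim\frac{\min_j|Z_j|}{\log(1/\delta)}.
$$
For $\delta=2^{-k}$ these sets are disjoint and lie in a bounded interval. This contradicts the divergence of $\sum1/k$.
\end{proof}

We turn to the examples showing that both exponents are sharp.

\begin{Lem}\label{ex2}
If $\dim E\ge2$ and $a+b>2$, then some $w\in\Sy_{a,b}(E)$ is not factorable.
\end{Lem}
\begin{proof}
We construct a vector as in the second assertion of Lemma \ref{mult}. We may take $E=\C^2$, since the symbol can be extended by the identity. Put $p=(a+b)/2$ and $\nu(x)=\br x^{-1}\ell(x)^{-p}$. Then $\nu\in L^1$ and $|\nu'|\lesssim\br x^{-2}$. So the function $\Phi=\frac i\pi\Ca\nu$, which has positive real part in the upper half-plane, has boundary values with $\Re\Phi=\nu$ and $|\Phi|\lesssim\br x^{-1}=\nu\ell^p$.

Let $\varphi\ge0$ be a nonzero Schwartz function with spectrum in $[-1,1]$, and let $V$ be the outer function with $|V|^2=(\nu\ell^a)*\varphi\asymp\nu\ell^a$. Since $|V|^2$ is bounded and has spectrum in $[-1,1]$, Akhiezer's version of the Fej\'er--Riesz theorem \cite{Lev} shows that $V$ has spectrum in $[0,1]$. The outer function $G=\Phi/V$ satisfies $|G|^2\lesssim\nu\ell^b$, so $G\in H^\infty$. On $\R$ define
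$$
F=\bigl(e^{-ix}V,\ e^{ix}\overline V\bigr),\qquad g=\bigl(e^{-ix}\overline G,\ e^{ix}G\bigr).
$$
The spectrum of $F$ lies in $[-1,1]$, that of $g$ does not meet $(-1,1)$, and $(g,F)_E=2\Re\Phi=2\nu$. Let $\Pi(x)$ be the orthogonal projection onto $F(x)^\perp$, and put
$$
w=(2\nu)^{-1}(\,\cdot\,,g)_E\,g+\ell^b\,\Pi.
$$
Then $0\le w\lesssim\ell^b$ and $\det w=2\nu\ell^b/|F|^2\asymp\ell^{b-a}$. Hence $w\in\Sy_{a,b}(E)$. Finally, $wF=g$ and $\int(wF,F)_E=2\int\nu<\infty$. Lemma \ref{mult} applies with $\hat f=F$ and $r=1$.
\end{proof}

\begin{Lem}\label{ex1}
If $a+b>3$, then some $w\in\Sy_{a,b}(\C)$ is not factorable.
\end{Lem}
\begin{proof}
Put $p=(a+b)/3>1$, $\eta=\ell^{-p}$, and $\gamma(x)=(\eta(x)\ell(x)^a/\br x)^{1/2}$. Define
$$
F(z)=\prod_{j\ge1}\Bigl(1-\frac{z^2}{(j+d(j))^2}\Bigr),\qquad d(s)=-\frac14+\frac{p-a}{4\log(s+s_0)},
$$
where $s_0$ is so large that $|d+1/4|\le1/12$. Let $\Lambda$ be the zero set of $F$. For $z=x+i$ with large $x>0$, comparison with the product for the sine gives
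$$
\log\Bigl|\frac{zF(z)}{\sin\pi z}\Bigr|=\sum_{j\ge1}d(j)\Re\Bigl(\frac1{j-z}+\frac1{j+z}-\frac2j\Bigr)+O(1)=-2\sum_{j\le x/2}\frac{d(j)}j+O(1).
$$
Indeed, the terms with $j\ge3x/2$ are $O(x^2/j^3)$. For $|j-x|<x/2$ we have $d(j)=d(x)+O(|j-x|/x)$, and the sum of $\Re(j-z)^{-1}$ over this range is bounded by symmetry. Thus $|F(x+i)|\asymp\gamma(x)$. Since $\Lambda$ is separated and $|F(x)/F(x+i)|=\prod_{\lambda\in\Lambda}|x-\lambda|/|x+i-\lambda|$, we get
$$
|F(x)|\asymp\gamma(x)\dist(x,\Lambda),\qquad x\in\R.
$$
The function $F$ has type $\pi$, is bounded on $\R$, and has only real zeros. So $e^{i\pi z}F$ is outer.

Put $\sigma(x)=\br x\eta(x)$ and $\tau=\sigma\,dx+\sum_{\lambda\in\Lambda}\sigma(\lambda)\delta_\lambda$. This measure is even, and $\int\br x^{-2}d\tau<\infty$ because $p>1$. The Herglotz function $h(z)=\int z(u^2-z^2)^{-1}d\tau(u)$ extends continuously to $\R\setminus\Lambda$, where $\Im h=\pi\sigma$. If $\lambda\in\Lambda$ is nearest to $x$, then
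\begin{equation}\label{pole}
h(x)=\frac{\sigma(\lambda)}{\lambda-x}+o(|x|),\qquad|x|\to\infty.
\end{equation}
To see this, note that the region $|u|>2|x|$ contributes $O\bigl(|x|\int_{|u|>2|x|}u^{-2}d\tau\bigr)$. The rest, apart from the nearest pole, is $O(\sigma(x)\ell(x))=O(|x|\ell(x)^{1-p})$, since $\sigma$ is Lipschitz and $\Lambda$ is separated.

For $1\le s\le2$, the functions $D_s(z)=F(z)(sz+h(z))$ are continuous and nonzero on $\R$. Define the positive continuous weight
$$
w(x)=\pi\sigma(x)\int_1^2\frac{ds}{|D_s(x)|^2}.
$$
Let $|x|$ be large and $t=\dist(x,\Lambda)\le1$. By \eqref{pole}, $|D_s|\lesssim\gamma|x|$, so $w\gtrsim\eta/(|x|\gamma^2)\asymp\ell^{-a}$. If $t\ge\eta/8$, we use the bound
$$
F^2w=\int_1^2\frac{\pi\sigma\,ds}{(sx+\Re h)^2+(\pi\sigma)^2}\le\frac\pi{|x|}
$$
to get $w\lesssim(|x|\gamma^2\eta^2)^{-1}\asymp\ell^b$. In this case we also have $|D_s|\ge\pi\sigma|F|\gtrsim\gamma\eta^2|x|$. If $t<\eta/8$, then the pole in \eqref{pole} dominates $sx$. This gives $|D_s|\gtrsim\gamma\eta|x|$ and $w\lesssim(|x|\gamma^2\eta)^{-1}\lesssim\ell^b$. Thus $w\in\Sy_{a,b}(\C)$, and the functions $1/D_s$ are uniformly bounded on $\R$.

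Herglotz functions are outer, so $e^{i\pi z}D_s$ is outer and $1/D_s\in e^{i\pi z}H^\infty$. Hence the spectrum of $Fw=-\Im\int_1^2D_s^{-1}ds$ does not meet $(-\pi,\pi)$. Finally, $F^2w$ is the imaginary part of the Herglotz function $-\int_1^2(sz+h(z))^{-1}ds$. The modulus of this function at $iy$ is at most $1/y$, so $\int F^2w\le\pi$. Lemma \ref{mult} applies with $\hat f=F$ and $r=\pi$.
\end{proof}

The last lemma is set in the situation of Theorem \ref{t3}. Equip $L^2(\R^d,E)$ with the inner product $[f,g]=(Wf,g)$ and the corresponding norm $\|\cdot\|$. Let $P$ be the spectral measure in this space for which $\Ran P(-\infty,r]=L^2(\Omega_r,E)$.

\begin{Lem}\label{multi}
On the open set of regular values, $P$ is absolutely continuous and has infinite multiplicity at almost every $r>\min\rho$.
\end{Lem}
\begin{proof}
It suffices to consider $P$ on $(-\infty,R)$ for a fixed $R$. Replacing $\rho$ by $\min(\rho,R)$ and rescaling $\rho$ and $R$, we may assume that $\rho$ is $1$-Lipschitz. Then Lemma \ref{comm} applies to each partial derivative $\partial_j$.

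Let $I$ be a closed interval of small length $\delta$ near a fixed regular value below $R$. We claim that
\begin{equation}\label{poinc}
\|u\|\lesssim\delta\|\nabla u\|\quad\text{for }u\in\Ran P(I)\text{ with }\nabla u\in L^2 .
\end{equation}
Indeed, $u=0$ where $\rho>\max I$, and $Wu=0$ where $\rho<\min I$. So $p=(Wu,u)_E$ vanishes almost everywhere off $\rho^{-1}(I)$. If $\rho(x)\in I$, then $B(x,5\delta/c)$ contains a point $x'$ with $|\rho(x')-\rho(x)|>2\delta$, and $p=0$ on $B(x',\delta)$. Hence
$$
|p(x)|\lesssim\delta^{-d}\int_{|h|<(1+5/c)\delta}|p(x+h)-p(x)|\,dh
$$
almost everywhere. Integration gives $\|u\|^2\le\|p\|_{L^1}\lesssim\delta\|\nabla p\|_{L^1}\lesssim\delta\|u\|\|\nabla u\|$, because $W$ commutes with $\nabla$. This proves \eqref{poinc}.

Let $S$ be a compact set of measure zero near the same regular value, and let $f$ be a test function. For each interval $I$ of the grid $\delta\Z$ meeting $S$, let $\phi$ be the trapezoidal function equal to $1$ on $I$ and to $0$ outside the concentric open interval $3I$. By \eqref{poinc} and Lemma \ref{comm} with $G=3I\setminus S$,
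$$
\|P(I)f\|\le\|\phi(X)f\|\lesssim\delta\|\nabla\phi(X)f\|\lesssim\|P(3I\setminus S)f\|+\delta\|P(3I)\nabla f\|.
$$
Square these inequalities and sum over $I$. The right-hand side of the result tends to zero with $\delta$, so $P(S)f=0$. Absolute continuity follows.

Fix a nonzero $v\in E$, a sequence of distinct unit vectors $\omega_k\in\R^d$, and a test function $\chi$ equal to $1$ on $\{\rho<R\}$. Let $f=W^{-1}(\chi F)$, where $F\ne0$ is a finite linear combination of the functions $e^{\omega_k\cdot x}v$. For $\min\rho<r<R$ we have $P(-\infty,r]f\ne0$, and $\Delta f-f$ is orthogonal to $L^2(\Omega_r,E)$. Let $\phi$ equal $1$ to the left of $G=(r,r+\delta)$, equal $0$ to the right of $G$, and be linear on $G$. For small $\delta$, Lemma \ref{comm} gives
\begin{align*}
\|P(-\infty,r]f\|^2&\le[\phi(X)f,\Delta f]+\sum_j[\phi(X)\partial_jf,\partial_jf]\\
&=\sum_j[\phi(X)\partial_jf-\partial_j\phi(X)f,\,\partial_jf]\le\frac4\delta\|P(G)f\|\sum_j\|P(G)\partial_jf\|.
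\end{align*}
For almost every $r$, the quotients $\|P(G)f\|^2/\delta$ and $\|P(G)\partial_jf\|^2/\delta$ have finite limits for all such $f$ at once. So the form $\frac d{dr}\|P(-\infty,r]f\|^2$ is positive definite on an infinite-dimensional space, and the multiplicity is infinite.
\end{proof}

\noindent{\bf Proof of Theorem \ref{t3}.} Let $P^0$ be the spectral measure corresponding to $W=I$. By Lemma \ref{multi}, the restrictions of $P$ and $P^0$ to the regular values have the same type and multiplicity. On the remaining countable set both are atomic, and the ranges of $P(\{r\})$ and $P^0(\{r\})$ both have the dimension of $L^2(\{\rho=r\},E)$. So there is a unitary operator $A$ from $(L^2,[\cdot,\cdot])$ onto $L^2$ with $AP=P^0A$. It maps each $L^2(\Omega_r,E)$ onto itself, and its unitarity means that $W=A^*A$. \qed

\medskip

\noindent{\bf Proof of Theorem \ref{t2}.} The measure $P$ is absolutely continuous by Lemma \ref{flux} if $a+b\le2$, and by Lemmas \ref{atoms} and \ref{sc} if $E=\C$ and $a+b\le3$. In both cases $w$ is factorable by Lemma \ref{mult}. Lemmas \ref{ex2} and \ref{ex1} give the converse. \qed

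\medskip

\noindent{\bf Proof of Theorem \ref{t1}.} Let $c_1I\le W_w\le c_2I$ with $c_1>0$. Every test function on $\R$ has a translate supported in $(0,\infty)$. So the Fourier multiplier with symbol $w$ obeys the same bounds on $L^2(\R,E)$, and $w\in\Sy_{0,0}(E)$. The map $A$ given by Theorem \ref{t2} satisfies $\|Af\|_{L^2}\asymp\|f\|_{L^2}$. Its continuous extension is the required factor. \qed

\begin{thebibliography}{99}
\bibitem{BB} Yu.~Belov and A.~Borichev, \emph{On the chain structure in the de Branges spaces}, arXiv:2112.03412.
\bibitem{B17} R.~V.~Bessonov, \emph{Sampling measures, Muckenhoupt Hamiltonians, and triangular factorization}, Int. Math. Res. Not. (2018); arXiv:1603.07533.
\bibitem{B19} R.~V.~Bessonov, \emph{Wiener--Hopf operators admit triangular factorization}, J. Operator Theory \textbf{82} (2019), 237--249; arXiv:1805.08115.
\bibitem{B18} R.~V.~Bessonov, \emph{Szeg\H{o} condition and scattering for one-dimensional Dirac operators}, Constr. Approx. \textbf{51} (2020); arXiv:1803.11456.
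\bibitem{BD1} R.~V.~Bessonov and S.~A.~Denisov, \emph{A spectral Szeg\H{o} theorem on the real line}, Adv. Math. \textbf{359} (2020); arXiv:1711.05671.
\bibitem{BD2} R.~V.~Bessonov and S.~A.~Denisov, \emph{De Branges canonical systems with finite logarithmic integral}, Anal. PDE \textbf{14} (2021); arXiv:1903.05622.
\bibitem{GK} I.~C.~Gohberg and M.~G.~Krein, \emph{Theory and applications of Volterra operators in Hilbert space}, Amer. Math. Soc., 1970.
\bibitem{Lar} D.~R.~Larson, \emph{Nest algebras and similarity transformations}, Ann. of Math. \textbf{121} (1985), 409--427.
\bibitem{Lev} B.~Ya.~Levin, \emph{Distribution of zeros of entire functions}, Amer. Math. Soc., 1980.
\bibitem{Rom} R.~Romanov, \emph{Canonical systems and de Branges spaces}, arXiv:1408.6022.
\bibitem{Roz} Yu.~A.~Rozanov, \emph{Innovation processes}, Winston, 1977.
\bibitem{Sakh} L.~A.~Sakhnovich, \emph{Factorization of operators. Theory and applications}, Ukrain. Mat. Zh. \textbf{46} (1994), 293--304.
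\end{thebibliography}
\end{document}
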